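\documentclass[prd,twocolumn,floatfix,amsmath,amssymb]{revtex4}

\begin{document}

\title{Can light sterile neutrinos hide the symmetries of the PMNS matrix?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has been proposed that lepton mixing has a symmetric texture, such as the tribimaximal one, which is hidden by light sterile neutrinos. We examine this proposal for any number of sterile neutrinos. If the texture is distorted by successive active--sterile rotations, unitarity is violated by at least $2|U_{e3}|-|U_{e3}|^2\simeq0.27$, and one sterile neutrino already attains this minimum. If the symmetry of the texture is exact in the full mass matrix, we derive the sharp upper limit on $\nu_\mu\to\nu_e$ appearance in terms of the reactor survival probabilities at $L/E$ and $2L/E$. It holds for arbitrary masses, mixing angles and phases. For the tribimaximal texture it gives $P_{\mu e}<0.009$ at a T2K energy where the three-flavor value is $0.04$. The $\mu$--$\tau$ symmetry alone implies a second inequality, which involves solar neutrinos but no adiabatic approximation. The three-flavor probabilities violate it as well.
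\end{abstract}

\maketitle

Oscillation experiments have established that the flavor states of neutrinos are superpositions of mass eigenstates. The two bases are related by the Pontecorvo-Maki-Nakagawa-Sakata (PMNS) matrix \cite{Pontecorvo,MNS}. Two of its angles are large and the third is small, so it lies close to a texture
\begin{equation}\label{V0}
V_0=(v_1,v_2,v_3)=\left(\begin{array}{ccc}
c_{12}&s_{12}&0\\
-s_{12}c_{23}&c_{12}c_{23}&s_{23}\\
s_{12}s_{23}&-c_{12}s_{23}&c_{23}
\end{array}\right).
\end{equation}
Here $s_{jk}=\sin\varphi_{jk}$ and $c_{jk}=\cos\varphi_{jk}$ refer to the angles of the texture, with $0<\varphi_{12}\le45^\circ$, and we reserve $\theta_{jk}$ for the measured angles. The tribimaximal (TB) pattern \cite{HPS} has $\cot^2\varphi_{12}=2$ and $\varphi_{23}=45^\circ$. The other popular textures have $1\le\cot^2\varphi_{12}\le3$.

Each texture is enforced by the $Z_2\times Z_2$ symmetry generated by $g_i=2v_iv_i^T-1$ \cite{Lam}. For $\varphi_{23}=45^\circ$ the element $g_3$ exchanges $\nu_\mu$ and $\nu_\tau$, and we call it the $\mu$--$\tau$ symmetry for any $\varphi_{23}$. All these textures have a vanishing reactor angle, whereas Daya Bay finds $\sin^22\theta_{13}\simeq0.085$ \cite{DayaBay}.

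Ke, Zhou, Chen, Liu and Li \cite{Ke} suggested that the symmetry may nevertheless hold, and that sterile neutrinos conceal it. They multiplied the TB matrix by three active--sterile rotations and obtained $|U_{e3}|\simeq0.13$, at the price of a large violation of unitarity in the $3\times3$ block. They left open whether more sterile neutrinos, or another texture, would remove this difficulty. In a related line of work the active block of the mass matrix is symmetric, but the active--sterile mass terms break the symmetry explicitly \cite{Merle,Rivera,Borah,Dev}.

The case of an unbroken symmetry is usually dismissed by noting that, in the 3+1 scheme, $v_3$ is then a mass eigenstate and $\theta_{13}=0$ \cite{Barry,Merle}. This argument takes for granted that $v_3$ is the only state at the atmospheric splitting. However, a sterile neutrino with $\Delta m^2_{41}\simeq\Delta m^2_{31}$ can imitate $\theta_{13}$ in reactor experiments \cite{deGouvea,Palazzo,Esmaili}. With many sterile states of unknown masses the freedom is much larger, and no scan of parameters can exhaust it.

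In this letter we treat both forms of the proposal for any number $n$ of light sterile neutrinos and any texture (\ref{V0}). For the rotation scheme of Ref.~\cite{Ke} we find the smallest possible violation of unitarity, Eq.~(\ref{trace}). For an unbroken symmetry we derive inequalities among measurable probabilities, in which $n$ and the masses do not appear. These are our main results. Equations (\ref{simple}) and (\ref{sharp}) apply to the full symmetry of the texture, and Eq.~(\ref{solar}) to the $\mu$--$\tau$ symmetry alone. We assume stable, relativistic neutrinos with only the standard weak interactions.

We begin with the rotation scheme. Adding the sterile neutrinos one after another gives
\begin{equation}\label{rot}
U=\left(\begin{array}{cc}V_0&0\\0&1_n\end{array}\right)\prod_{k=4}^{3+n}R_{1k}R_{2k}R_{3k},
\end{equation}
where $R_{ik}$ is a rotation in the $(i,k)$ plane with an arbitrary angle and phase. The case $n=1$ is that of Ref.~\cite{Ke}. Let $N$ be the upper-left $3\times3$ block of $U$. The violation of unitarity is measured by the positive semidefinite matrix $\eta=1-NN^\dagger$, whose diagonal entries are $\eta_{\alpha\alpha}=\sum_{k\ge4}|U_{\alpha k}|^2$.

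The $3\times3$ block of each factor $R_{1k}R_{2k}R_{3k}$ is upper triangular, as in the familiar triangular parametrization \cite{Xing,Escrihuela}. Since the index $k$ occurs in only one factor, these blocks multiply. Hence $N=V_0A$ with $A$ upper triangular, and $v_3^\dagger N=(0,0,A_{33})$. It follows that
\begin{equation}
\eta_-\equiv v_3^\dagger\eta v_3=1-|A_{33}|^2,\qquad
\nu_e^\dagger\eta v_3=-U_{e3}A_{33}^*,
\end{equation}
with $\nu_e=(1,0,0)^T$. The Cauchy--Schwarz inequality for $\eta$ now reads
\begin{equation}\label{CS}
|U_{e3}|^2(1-\eta_-)\le\eta_{ee}\,\eta_- .
\end{equation}
Writing $s=|U_{e3}|>0$, we get $\eta_-\ge s^2/(s^2+\eta_{ee})$, and therefore
\begin{equation}\label{trace}
{\rm tr}\,\eta\ge\eta_{ee}+\frac{s^2}{s^2+\eta_{ee}}\ge2s-s^2 .
\end{equation}

Equality is reached for $n=1$. In that case the three angles allow the active part of the fourth column of $U$ to be any real vector of length less than one. Choose it to be $\sqrt{s-s^2}\,\nu_e+\sqrt{s}\,v_3$. Then ${\rm tr}\,\eta=2s-s^2$. Moreover $\eta$ has rank one, so Eq.~(\ref{CS}) is an equality and gives $|U_{e3}|=s$.

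For $s=0.148$ the minimum is $0.27$, whatever $n$ and the texture are. The fits of Ref.~\cite{Ke} have ${\rm tr}\,\eta=0.25$--$0.34$ with a somewhat smaller $s$, so little could have been gained. For averaged sterile oscillations, the 90\% C.L. limits collected in Ref.~\cite{limits} correspond to $\eta_{ee}<0.017$ and $\eta_-\le\eta_{\mu\mu}+\eta_{\tau\tau}<0.082$. Equation (\ref{CS}) then allows only $|U_{e3}|^2<0.0016$, against the measured $0.022$.

Limits of this kind do not apply when the sterile states are so light that they take part in the observed oscillations. Moreover, the form (\ref{rot}) does not by itself express a symmetry of the Lagrangian. We therefore turn to the physical question: can an exact symmetry of the full mass matrix be hidden from the experiments?

Let $M$ be the $(3+n)\times(3+n)$ mass matrix in the basis where the charged leptons are diagonal, and let $K=M^\dagger M$. A flavor symmetry commutes with the gauge group and cannot mix active with sterile fields. It therefore has the form $G_i=g_i\oplus g_i'$, where the unitary matrices $g_i'$ on the sterile fields are arbitrary. Invariance of the mass term implies
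\begin{equation}\label{sym}
[G_i,K]=0 .
\end{equation}
This is all that we use, so the neutrinos may be Majorana or Dirac particles.

Propagation in vacuum is described by $u(\tau)=e^{-iK\tau}$ with $\tau=L/2E$. Reactor experiments measure the deficit $D(\tau)=1-|\langle\nu_e|u(\tau)|\nu_e\rangle|^2$, which is the same for neutrinos and antineutrinos. We fix $\tau$, write $u=u(\tau)$, and define
\begin{gather}
D_1=1-P_1=D(\tau),\qquad D_2=1-P_2=D(2\tau),\nonumber\\
\bar D=\frac1\tau\int_0^\tau D(\sigma)\,d\sigma .
\end{gather}
We assume $P_1>0$. A constant added to $K$ changes no probability, so we may take $\langle\nu_e|u|\nu_e\rangle=a\equiv\sqrt{P_1}$.

Put $\nu_+=c_{23}\nu_\mu-s_{23}\nu_\tau$, so that $\nu_\mu=c_{23}\nu_++s_{23}v_3$. The states $\nu_e$ and $\nu_+$ have one $G_3$ parity, and $v_3$ has the other. Thus the $\mu$--$\tau$ symmetry gives
\begin{equation}\label{b}
P_{\mu e}=c_{23}^2b^2,\qquad b=|\langle\nu_e|u|\nu_+\rangle| .
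\end{equation}
Unitarity requires $b^2\le D_1$. The observed probabilities are close to this limit, so unitarity alone does not settle the question.

The extra information comes from the second baseline. For any unit vector $\chi$,
\begin{equation}\label{cara}
\left|\langle\chi|u^2|\chi\rangle-\langle\chi|u|\chi\rangle^2\right|\le1-|\langle\chi|u|\chi\rangle|^2 .
\end{equation}
Indeed, the left side is the modulus of the inner product of the components of $u^\dagger\chi$ and $u\chi$ orthogonal to $\chi$. Each of these has a squared length equal to the right side. This is Carath\'eodory's classical coefficient inequality \cite{Cara}. Survival probabilities at related values of $L/E$ have been compared before, for another purpose, in Leggett--Garg tests \cite{LG}.

Suppose first that Eq.~(\ref{sym}) holds for the whole $Z_2\times Z_2$ group, and put $t=\tan\varphi_{12}$. We shall show that, for every $n$ and every spectrum,
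\begin{equation}\label{simple}
P_{\mu e}\le c_{23}^2\,\frac{D_1^2\cot^2\varphi_{12}+D_2}{4P_1}.
\end{equation}
More precisely, let $\epsilon=1-\sqrt{P_2}$. If $\epsilon\le P_1$, then $P_{\mu e}\le c_{23}^2B$ with
\begin{equation}\label{sharp}
B=\frac{1+P_1-\epsilon-\sqrt{(2P_1-\epsilon)\,[2-(1+t^2)\epsilon]}}{t^2}.
\end{equation}
Whenever $B\le D_1$, this limit is attained with a single sterile neutrino.

The three $v_i$ have different parities under the group, so $\langle v_i|u(\sigma)|v_j\rangle=0$ for $i\ne j$ and all $\sigma$. Let $f_i=\langle v_i|u|v_i\rangle$. Since $\nu_e=c_{12}v_1+s_{12}v_2$ and $\nu_+=-s_{12}v_1+c_{12}v_2$, we have
\begin{gather}
a=c_{12}^2f_1+s_{12}^2f_2,\nonumber\\
d\equiv\langle\nu_e|u|\nu_+\rangle=s_{12}c_{12}(f_2-f_1).
\end{gather}
Hence $f_1=a-td$ and $f_2=a+d/t$. Write $d=x+iy$, so that $b^2=x^2+y^2$. We bound $x$ and $y$ in turn.

The conditions $|f_1|\le1$ and $|f_2|\le1$ read
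\begin{equation}
-2ax\le\frac{D_1}{t}-tb^2,\qquad 2ax\le tD_1-\frac{b^2}{t}.
\end{equation}
The first right side exceeds the second by $(1/t-t)(D_1+b^2)\ge0$. Therefore
\begin{equation}\label{xb}
2a|x|\le\frac{D_1}{t}-tb^2 .
\end{equation}

Next we have $c_{12}^2f_1^2+s_{12}^2f_2^2=a^2+d^2$ and
\begin{equation}
Q\equiv c_{12}^2|f_1|^2+s_{12}^2|f_2|^2=P_1+b^2\le1 .
\end{equation}
Apply Eq.~(\ref{cara}) to $v_1$ and $v_2$ and add the results with weights $c_{12}^2$ and $s_{12}^2$. This gives
\begin{equation}\label{P2}
1-\epsilon=|\langle\nu_e|u^2|\nu_e\rangle|\le|a^2+d^2|+1-Q .
\end{equation}
Since $|a^2+d^2|^2=Q^2-4a^2y^2$, it follows for $Q\ge\epsilon$ that
\begin{equation}\label{yb}
4a^2y^2\le\epsilon(2Q-\epsilon)\le\epsilon(2-\epsilon)=D_2 .
\end{equation}
For $Q<\epsilon$ we have directly $4a^2y^2\le Q^2\le\epsilon^2\le D_2$. Together with Eq.~(\ref{xb}) this proves Eq.~(\ref{simple}).

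If $\epsilon\le P_1$, then $Q\ge\epsilon$. Adding the square of Eq.~(\ref{xb}) to the first inequality in Eq.~(\ref{yb}) yields
\begin{equation}\label{quad}
t^2b^4-2(1+P_1-\epsilon)b^2+\frac{D_1^2}{t^2}+\epsilon(2P_1-\epsilon)\ge0 .
\end{equation}
As a polynomial in $b^2$, the left side has $B\ge0$ as its smaller root. The larger root is at least $(1+P_1-\epsilon)/t^2\ge1$, while $b^2\le D_1<1$. Hence $b^2\le B$.

To attain the limit, let $B\le D_1$ and $Q=P_1+B$, and choose
\begin{equation}
2ax=tB-\frac{D_1}{t},\qquad 4a^2y^2=\epsilon(2Q-\epsilon).
\end{equation}
Because $B$ is a root of Eq.~(\ref{quad}), $x^2+y^2=B$. One also finds $|f_1|=1$, and then $Q\le1$ implies $|f_2|\le1$. Take $v_1$ to be an eigenvector of $u$ with eigenvalue $f_1$, and $v_3$ an eigenvector with any unimodular eigenvalue. Give one sterile neutrino $\nu_s$ the parities of $v_2$, and let $u$ act on $(v_2,\nu_s)$ as the symmetric unitary matrix
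\begin{equation}
\left(\begin{array}{cc}f_2&he^{i\gamma/2}\\he^{i\gamma/2}&-f_2^*e^{i\gamma}\end{array}\right),
\end{equation}
where $h=\sqrt{1-|f_2|^2}$ and $\gamma=\arg(a^2+d^2)$. Then $\langle\nu_e|u^2|\nu_e\rangle=a^2+d^2+(1-Q)e^{i\gamma}$, whose modulus is $1-\epsilon$ as required. A symmetric unitary matrix can be written as $e^{-iK\tau}$ with $K$ real, symmetric and positive. Doing so block by block, we obtain a Majorana mass matrix $M=K^{1/2}$ with the exact symmetry, the prescribed $P_1$ and $P_2$, and $b^2=B$.

The meaning of Eq.~(\ref{simple}) is clearest at the first reactor maximum. There $D_1\simeq\sin^22\theta_{13}$, and $D_2$ contains only the small solar term. Apart from that term, the symmetry permits appearance only at fourth order in the apparent reactor angle. In three-flavor oscillations it occurs at second order.

Before comparing with experiment we must include matter. After dropping a multiple of the identity, matter replaces $K$ by $K+W$, where
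\begin{equation}
W=\mp2\sqrt2G_FE\,{\rm diag}\left(0,N_e,N_e,N_e-\tfrac12N_n,\ldots\right).
\end{equation}
The two signs refer to neutrinos and antineutrinos, and the last entry is repeated for each sterile state. For antineutrinos $K$ is also replaced by $K^*$, which has the same symmetry. The matrix $W$ commutes with $G_3$ and annihilates $\nu_e$. For $N_n\le4N_e$ its operator norm is $\|W\|=2\sqrt2G_FEN_e$.

Let $\tilde u(\sigma_2,\sigma_1)$ be the evolution operator in matter, $\tilde u=\tilde u(\tau,0)$, and $w=\max\|W\|$ along the path. Duhamel's formula gives
\begin{align}
\tilde u-u&=-i\int_0^\tau\tilde u(\tau,\sigma)\,W\,u(\sigma)\,d\sigma\nonumber\\
&=-i\int_0^\tau u(\tau-\sigma)\,W\,\tilde u(\sigma,0)\,d\sigma .
\end{align}
Since $W\nu_e=0$, we have $\|Wu(\pm\sigma)\nu_e\|\le w\sqrt{D(\sigma)}$. The two forms and the Cauchy--Schwarz inequality then give
\begin{equation}\label{duh}
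\|(\tilde u-u)\nu_e\|,\ \|(\tilde u-u)^\dagger\nu_e\|\le w\tau\sqrt{\bar D}.
\end{equation}
As $\tilde u$ commutes with $G_3$, the appearance probability in matter obeys
\begin{equation}\label{matter}
P^{\rm m}_{\mu e}\le c_{23}^2\left(b+\sqrt2G_FN_eL\sqrt{\bar D}\right)^2,
\end{equation}
with $N_e$ the largest density on the path. This holds for neutrinos and antineutrinos, and it includes any active--sterile resonance.

We evaluate the bounds at $L/E=400$~km/GeV. This corresponds to $E=0.74$~GeV in T2K \cite{T2K} and to the peak energy of NOvA \cite{NOvA}, and both $L/E$ and $2L/E$ are covered by Daya Bay. The Daya Bay curve \cite{DayaBay}, with $\sin^22\theta_{13}=0.0852$ and $\Delta m^2_{ee}=2.519\times10^{-3}$~eV$^2$ and with the solar term included, gives
\begin{equation}\label{data}
D_1=0.079,\qquad D_2=0.031,\qquad\bar D=0.034 .
\end{equation}
For the TB texture Eq.~(\ref{sharp}) yields $B=0.0108$, so $P_{\mu e}\le0.0054$ in vacuum. The factor $\sqrt2G_FN_eL$ is $0.15$ for T2K and $0.44$ for NOvA, and hence
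\begin{equation}\label{TBnum}
P^{\rm m}_{\mu e}<0.009\ \ ({\rm T2K}),\qquad P^{\rm m}_{\mu e}<0.018\ \ ({\rm NOvA}).
\end{equation}
The three-flavor probability, which describes the appearance seen in these experiments, is
\begin{equation}\label{std}
\sin^2\theta_{23}\sin^22\theta_{13}\sin^2\frac{\Delta m^2_{ee}L}{4E}\simeq0.04 .
\end{equation}
This is the average over neutrinos and antineutrinos, in which the CP-odd term and the leading matter term cancel.

Changing the texture does not close the gap. For $\cot^2\varphi_{12}\le3$ and $c_{23}^2\le0.6$, Eq.~(\ref{simple}) gives $P^{\rm m}_{\mu e}<0.013$ in T2K. This range contains the shifted angles $\varphi_{23}\simeq39.4^\circ$ and $\varphi_{12}\simeq37.4^\circ$ considered in Ref.~\cite{Ke}.

The deficits in our inequalities are absolute and unsmeared, so one must allow for fast oscillations that the detectors do not resolve. Their effect is controlled by the deficit at short distance. To see this, write
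\begin{equation}
D(\tau)=\sum_{j,k}|U_{ej}|^2|U_{ek}|^2\left(1-\cos\Delta m^2_{jk}\tau\right).
\end{equation}
Smearing $\tau$ with a symmetric weight multiplies each cosine by a real factor $r_{jk}\le1$. It therefore changes $D(\tau)$ by at most $\sum|U_{ej}|^2|U_{ek}|^2(1-r_{jk})$, which is the smeared deficit at $\tau=0$. There is a wide margin for such effects. If all three numbers in Eq.~(\ref{data}) are raised by $0.05$, which is more than half of the reactor signal, the TB limit for T2K is still below $0.026$.

We now keep only the $\mu$--$\tau$ symmetry $G_3$, which is common to all the textures. Reactor and accelerator probabilities at leading order cannot exclude it, as the following 3+1 model shows. Give $\nu_s$ the parity of $\nu_e$ and define
\begin{align}
\nu_A&=\sin\omega\,\nu_++\cos\omega\,\nu_s,\nonumber\\
\nu_B&=\cos\omega\,\nu_+-\sin\omega\,\nu_s .
\end{align}
Let $\nu_3=\sin\theta_{13}\,\nu_e+\cos\theta_{13}\,\nu_A$ and $\nu_4=v_3$. Let $\nu_{1,2}$ be obtained by mixing $\cos\theta_{13}\,\nu_e-\sin\theta_{13}\,\nu_A$ with $\nu_B$ through the angle $\theta_{12}$. The symmetry is exact, yet $D(\tau)$ has the three-flavor form for all $\tau$. If the solar splitting is neglected, $b^2=D_1\sin^2\omega$, and $\omega=90^\circ$ gives the standard appearance rate. But solar neutrinos are converted mainly into $\nu_B$, whose sterile fraction is also $\sin^2\omega$.

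We shall show that this trade-off holds for any number of sterile neutrinos and any spectrum. Let $\rho$ be the density matrix of the solar neutrinos that arrive in the daytime. Let $P_e$, $P_a$ and $P_s$ be the probabilities that they are $\nu_e$, another active flavor, or sterile.

The distance to the Sun varies by far more than the length $2E\tau$, which is a few kilometers. Propagation over this extra length therefore leaves the averaged flux unchanged, and we take
\begin{equation}\label{stat}
u\rho u^\dagger=\rho .
\end{equation}
This is the usual incoherence of the solar flux, and it is our only approximation. It covers nearly degenerate states too, since these may stay coherent but receive the same phase from $u$.

For each trajectory through the Sun, with path length $\ell$, define
\begin{equation}
\kappa_j=\tau\int\|W'(\ell)\|\,d\ell ,
\end{equation}
and let $\kappa$ be the root mean square of $\kappa_j$ over the flux. Note that $\tau$ is still the fixed terrestrial value. The $\mu$--$\tau$ symmetry then implies
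\begin{equation}\label{solar}
b\sqrt{P_a}\le\sqrt{(D_1-b^2)P_s}+\sqrt T ,
\end{equation}
where
\begin{align}
T&=(1-a)^2P_e+a\left[\frac{D_2}{4P_1}+\frac{1-a}{2}R^2\right],\label{T}\\
R&=\sqrt{2(1-a)}+\kappa\left(1+\sqrt{\bar D}\right).\label{R}
\end{align}

The derivation has three steps. The first shows that the Sun cannot move a neutrino far in the spectrum of $u$. Along a trajectory let $\mathcal U(\ell)$ be the evolution operator from the production point, and put $u_\ell=\exp[-i\tau(K+W(\ell))]$. Since $u_\ell$ commutes with the local Hamiltonian,
\begin{equation}
\frac{d}{d\ell}\left(\mathcal U^\dagger u_\ell\,\mathcal U\right)=\mathcal U^\dagger\frac{du_\ell}{d\ell}\,\mathcal U .
\end{equation}
By Duhamel's formula the right side has norm at most $\tau\|W'\|$. Outside the Sun $u_\ell=u$, so $\|\mathcal U^\dagger u\,\mathcal U-u_0\|\le\kappa_j$ there.

Also $\tau\|W(0)\|\le\kappa_j$, because $W$ vanishes at the end of the path. Equation (\ref{duh}), applied to the constant potential $W(0)$, gives $\|(u_0-u)\nu_e\|\le\kappa_j\sqrt{\bar D}$. Finally $\|(u-1)\nu_e\|^2=2(1-a)$. The arriving state $\psi_j=\mathcal U\nu_e$ therefore satisfies
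\begin{align}
\|(u-1)\psi_j\|&=\|(\mathcal U^\dagger u\,\mathcal U-1)\nu_e\|\nonumber\\
&\le\kappa_j+\kappa_j\sqrt{\bar D}+\sqrt{2(1-a)} .
\end{align}
No adiabaticity has been assumed. Write $u=C+iS$ with $C$ and $S$ Hermitian, so that $(u-1)^\dagger(u-1)=2(1-C)$. Averaging over the flux with Minkowski's inequality, we obtain
\begin{equation}\label{drift}
{\rm tr}\,\rho(1-C)\le R^2/2 .
\end{equation}

The second step shows that solar neutrinos have little overlap with the state that oscillates into $\nu_e$ over the distance $L$. Up to normalization this state is $q=(u^\dagger-a)\nu_e$. It is orthogonal to $\nu_e$, and $\|q\|^2=D_1$. Introduce the seminorm $\|\chi\|_\rho=\langle\chi|\rho|\chi\rangle^{1/2}$. We use the identity
\begin{equation}
(u-a)(u^\dagger-a)=(1-a)^2+aS^2+a(1-C)^2 .
\end{equation}
By Eq.~(\ref{stat}), $\rho$ commutes with $C$ and $S$, and hence
\begin{equation}\label{split}
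\|q\|_\rho^2=(1-a)^2P_e+a\|S\nu_e\|_\rho^2+a\|(1-C)\nu_e\|_\rho^2 .
\end{equation}

To bound the middle term, let $m=\langle\nu_e|u^2|\nu_e\rangle$, so that $|m|^2=P_2$. Equation (\ref{cara}) says that $|m-P_1|\le1-P_1$. Squaring it gives ${\rm Re}\,m\ge1-D_2/(2P_1)$, and so
\begin{equation}
\|S\nu_e\|_\rho^2\le\|S\nu_e\|^2=\frac{1-{\rm Re}\,m}{2}\le\frac{D_2}{4P_1}.
\end{equation}
For the last term put $Y=(1-C)^{1/2}$. The positive matrix $Y\rho Y$ is bounded by its trace, and $\|Y\nu_e\|^2=1-a$. With Eq.~(\ref{drift}) this gives
\begin{equation}
\|(1-C)\nu_e\|_\rho^2\le(1-a)\,{\rm tr}\,Y\rho Y\le\frac{1-a}{2}R^2 .
\end{equation}
Thus $\|q\|_\rho^2\le T$. The symmetry has not been used in these two steps.

It enters in the third step. Since $G_3$ commutes with both $K$ and $W$, neither $q$ nor any $\psi_j$ has a component along $v_3$. Hence $\|\nu_+\|_\rho^2=P_a$. Also $q=q_+\nu_++q_s$, where $|q_+|=b$ and $q_s$ is sterile with $\|q_s\|^2=D_1-b^2$. Therefore $\|q_s\|_\rho^2\le(D_1-b^2)P_s$. The triangle inequality $b\|\nu_+\|_\rho\le\|q_s\|_\rho+\|q\|_\rho$ now gives Eq.~(\ref{solar}).

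To read the result, put $b^2=D_1\sin^2\beta$ and $P_s=(1-P_e)\sin^2\omega$, with both angles between $0$ and $90^\circ$. Then $\sin^2\omega$ is the sterile fraction of the solar deficit, and Eq.~(\ref{solar}) becomes
\begin{equation}\label{angle}
\sin(\beta-\omega)\le\sqrt{\frac{T}{D_1(1-P_e)}} .
\end{equation}
At the first reactor maximum the right side tends to zero when $D_1$, $D_2/D_1$ and $\kappa$ are small. What remains is $b^2/D_1\le\sin^2\omega$, and the 3+1 model above saturates it. Three-flavor oscillations lie near the opposite corner, $b^2/D_1\simeq1$ and $\omega=0$.

For the numerical estimate we take $E=10$~MeV. In the Sun both densities decrease outward and $|N_n'|\le4|N_e'|$, so $\|W'\|=2\sqrt2G_FE|N_e'|$. In units of $N_A\,{\rm cm}^{-3}$, the central electron density is $N_c\lesssim105$, and $^8$B neutrinos are produced at densities $N_p\gtrsim60$ \cite{SSM}. Half of them move outward and see a total variation $N_p$. The others see at most $2N_c-N_p$. This gives $\kappa<0.2$.

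With Eq.~(\ref{data}) and $P_e\le1/3$ \cite{SNO} we find $T<0.014$, and Eq.~(\ref{angle}) yields $\beta-\omega<31.1^\circ$. If solar neutrinos are converted into active flavors only, then $b<0.145$. For $\varphi_{23}=45^\circ$, Eq.~(\ref{matter}) gives
\begin{equation}\label{mtnum}
P^{\rm m}_{\mu e}<0.015\quad({\rm T2K}),
\end{equation}
again well below Eq.~(\ref{std}).

Conversely, $P^{\rm m}_{\mu e}=0.04$ requires $\beta\ge65.1^\circ$ and hence $\sin^2\omega>0.31$. SNO measures an active $^8$B flux of $5.25\times10^6\,{\rm cm^{-2}s^{-1}}$, of which a fraction $0.317$ is $\nu_e$ \cite{SNO}. The total flux would then have to exceed $6.8\times10^6\,{\rm cm^{-2}s^{-1}}$. In the same units, the solar models of Ref.~\cite{SSM} predict $5.46\times10^6$ and $4.50\times10^6$, with errors of 12\%. This test is thus limited by the solar flux uncertainty, and it is less decisive than Eq.~(\ref{TBnum}), which needs no solar input.

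To conclude, additional sterile neutrinos do not rescue the proposal of Ref.~\cite{Ke} in either form. In the rotation scheme (\ref{rot}) the least violation of unitarity is the same for every $n$ and every texture. If the symmetry of the TB texture, or of a similar one, is exact in the full mass matrix, no number of sterile neutrinos with any masses can reproduce the three-flavor reactor and appearance probabilities together. In both cases one sterile neutrino already reaches the optimum. Once the solar probabilities are included, the $\mu$--$\tau$ symmetry alone is in conflict with the three-flavor values.

Our numbers are evaluations of the inequalities at published central values. They are not a fit, and we attach no confidence level to them. The results do not exclude models in which the sterile sector breaks the symmetry explicitly \cite{Merle,Rivera,Borah,Dev}, nor symmetries that allow $\theta_{13}\ne0$ from the start, such as $\mu$--$\tau$ reflection. Sterile neutrinos may be the source of the symmetry breaking, but they cannot take its place.

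\end{document}
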